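\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tp}{top}

\title{\textbf{Optimal Dynamic Treatment Policies for Recurrent Events from a Single Baseline Instrument: An Extrapolated G-Formula Approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chronic diseases are treated through a sequence of decisions, but the instruments available in administrative data are usually fixed at baseline. Existing instrumental variable methods identify the population value of a dynamic policy by using a new instrument at every decision or by restricting the treatment effects. We show that neither is necessary. Under additive compliance, the assumption already used for time-varying instruments, one baseline instrument that meets an observable relevance condition identifies the value of every dynamic policy. Unmeasured confounders may vary over time and modify treatment effects arbitrarily. The identifying formula is the g-formula, viewed as a rational function of the propensity scores and evaluated at infinity. Given data from an earlier period, the instrument may also affect recurrent events and mortality directly, which yields a dynamic instrumented difference-in-differences design. When the instrument acts through a scalar index, $K+1$ index values are necessary and sufficient for $K$ decisions. For a valid index instrument we construct a multiply robust, asymptotically normal estimator. In a benchmark model we find the exact asymptotic minimax risk: the best baseline instrument needs $4^{K-1}$ times the sample size of the best time-varying instrument, at every instrument strength.
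\end{abstract}

\section{Introduction}

A patient with a chronic disease such as Type 2 diabetes is treated repeatedly, and each decision responds to what has happened since the last. A dynamic treatment policy specifies these decisions as functions of the patient's history \citep{murphy2003}. When all confounders are measured, its value is given by the g-formula \citep{robins1986}. Administrative data have the size and follow-up needed to learn such policies, but they omit important confounders. Building on the instrumented difference-in-differences (iDID) design \citep{ye2023,zhao2025}, \citet{kundu2026} showed how to learn a single decision that minimizes recurrent events subject to a survival constraint. They named the passage to sequential decisions as perhaps the most important question left open.

The main obstacle is the supply of instruments. \citet{michael2024} identify the effects of a treatment sequence from a time-varying instrument whose additive effect on treatment does not depend on unmeasured confounders, extending a condition of \citet{wang2018}. \citet{chen2025} allow multivalued and continuous time-varying instruments. \citet{han2021} combines period-specific instruments with rank similarity and a second exclusion restriction, and \citet{chenzhang2023} use time-varying instruments to improve policies under partial identification. All of these methods draw on new exogenous variation at each decision. A provider's preference, a regional policy or a genotype is assigned only once.

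Work with a baseline instrument has therefore restricted the outcome process. One can posit a structural nested model \citep{robins1994,shi2021,ying2023}, or identify complier effects under homogeneity or hidden Markov assumptions \citep{ferman2023,wangchan2026}. Methods based on sequential parallel trends need no instrument, but they too restrict counterfactual outcomes \citep{shahn2022,dukes2026}. To our knowledge, no earlier result identifies the population values of all dynamic policies from a baseline instrument while leaving treatment effects unrestricted.

We make four contributions. First, we prove such a result (Theorem \ref{thm:main}). The effect of the instrument on treatment may be an unknown function that changes with the visit and the history. An earlier period removes direct effects of the instrument on events and on mortality, without any assumption that treatment effects are stable across periods. Second, when the instrument acts through known indices, we give a necessary and sufficient condition for identification and a closed formula (Theorem \ref{thm:index}). With one index, the condition is that it take at least $K+1$ values. A binary instrument fails already at two decisions. Third, we derive a multiply robust estimator and its limiting distribution (Theorems \ref{thm:mr} and \ref{thm:clt}). Fourth, we compute the exact statistical cost of using a baseline instrument in a benchmark model (Theorem \ref{thm:minimax}).

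Our arguments have precedents in other problems. Polynomial extrapolation in a treatment probability is used by \citet{brinch2017} for marginal treatment effects and by \citet{cortez2022} under interference. There the polynomial form comes from a model for outcomes, whereas here it comes from the product of the treatment probabilities. Classical identification at infinity \citep{heckman1990} requires propensity scores that approach one, whereas our limit is algebraic and the scores may stay in a narrow range. The design calculation in Theorem \ref{thm:minimax} follows \citet{kiefer1959} and uses the Bernstein--Szeg\H{o} polynomials \citep{szego1939}.

\section{Notation and Framework}

Let $L\in\{0,1\}$ be the period in which a patient enters follow-up, $W$ the baseline covariates, and $Z$ the instrument. The instrument is measured once and takes values in an arbitrary space. Follow-up consists of $K$ visits. A patient who is alive and uncensored at visit $k$ has history $H_k$, with $H_1=W$, and receives a treatment $A_k$ from a finite set. In the interval that follows, the patient has a bounded number $N_k$ of events and then survives ($Y_k=1$) or dies ($Y_k=0$). Survivors have covariates $X_k$ measured, and $H_{k+1}=(H_k,A_k,X_k)$. Events that influence later care or prognosis should be recorded in $X_k$. Censoring may occur just before each visit, and $N_k=Y_k=0$ after death. We observe $n$ independent patients.

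The unmeasured confounder $U$ is a random element of an arbitrary space. This covers time-varying confounders affected by earlier treatment, since such a process can be written as a function of its innovations and the observed history. All densities are taken with respect to fixed $\sigma$-finite measures.

A policy $d$ assigns treatment $a$ at visit $k$ with probability $d_k(a\mid h)$. Let $V(d)$ be the expected total number of events and $S_k(d)$ the probability of surviving interval $k$, if the period-1 population followed $d$ without censoring and $Z$ kept its natural value. Given a reference policy $\widetilde d$, the sequential version of the problem of \citet{kundu2026} is
\begin{equation}\label{eq:problem}
\min_d V(d)\quad\text{subject to}\quad S_k(d)\ge S_k(\widetilde d),\qquad k=1,\dots,K.
\end{equation}

A \emph{path} is an initial segment of a sequence $(w,a_1,x_1,a_2,x_2,\dots)$. It is \emph{admissible} if it has positive density in period 1. Along a fixed path we consider three observable functions of $z$, all computed among patients at risk:
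\begin{align*}
e_{kl}(z)&=P(A_k=a_k\mid h_k,Z=z,L=l),\\
q_{kl}(z)&=\text{density of }(Y_k=1,X_k=x_k)\text{ given }(h_k,a_k,Z=z,L=l),\\
r_{kl}(z)&=\E(N_k\mid h_k,a_k,Z=z,L=l).
\end{align*}
Let $q_k^*(z)$ and $r_k^*(z)$ be the counterparts of $q_{k1}(z)$ and $r_{k1}(z)$ when the treatments are set to $a_1,\dots,a_k$ by intervention and censoring is removed. Under Assumption \ref{a:ign} below,
\begin{equation}\label{eq:g}
\begin{split}
V(d)&=\E\Big[\sum_{k=1}^K\sum_{a_1,\dots,a_k}\int r_k^*(Z)\prod_{j\le k}d_j(a_j\mid h_j)\prod_{j<k}q_j^*(Z)\,dx_1\cdots dx_{k-1}\Bigm|L=1\Big],\\
S_k(d)&=\E\Big[\sum_{a_1,\dots,a_k}\int\prod_{j\le k}d_j(a_j\mid h_j)\,q_j^*(Z)\,dx_1\cdots dx_k\Bigm|L=1\Big],
\end{split}
\end{equation}
where paths start at $w=W$ and inadmissible paths contribute zero. It therefore suffices to identify $q_k^*$ and $r_k^*$.

\section{Methodology}

\subsection{Identification Assumptions}

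\begin{assumption}[Latent Ignorability]\label{a:ign}
Potential outcomes are consistent. Given $(H_k,U,Z,L)$, censoring and treatment at visit $k$ are independent of the subsequent potential outcomes. The conditional probability of remaining uncensored is positive and does not depend on $U$.
\end{assumption}
\noindent
Thus the g-formula would apply if $U$ were measured.

\begin{assumption}[Independence and Overlap]\label{a:ind}
$Z$ is independent of $U$ given $(W,L)$, and $0<P(L=1\mid W,Z)<1$. Every admissible path has positive density in period 0.
\end{assumption}
\noindent
The distribution of $U$ may differ between the periods. Along a path, ``almost surely'' refers to the law of $Z$ given $W=w$, which has the same null sets in both periods.

\begin{assumption}[Additive Compliance]\label{a:add}
There are unknown functions $\alpha_{kl}$ and $\delta_{kl}$ such that
\[
P(A_k=a\mid H_k=h,U=u,Z=z,L=l)=\alpha_{kl}(a\mid h,u)+\delta_{kl}(a\mid h,z)>0 .
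\]
\end{assumption}
\noindent
We call the $\delta_{kl}$ the \emph{shifts}. This is the independent compliance type condition of \citet{michael2024}, called the additive instrument condition by \citet{chen2025}, with the same instrument used at every visit.

\begin{assumption}[Period-Invariant Direct Effects]\label{a:dir}
Given $(H_k=h,A_k=a,U=u,Z=z,L=l)$, the density of $(Y_k=1,X_k=x)$ and the mean of $N_k$ are, respectively,
\[
\phi_k(h,a,x,z)\,m_{kl}(x\mid h,a,u)\qquad\text{and}\qquad \psi_k(h,a,z)+\nu_{kl}(h,a,u),
\]
for unknown functions $\phi_k>0$, $m_{kl}\ge0$, $\psi_k$ and $\nu_{kl}$.
\end{assumption}
\noindent
The instrument may add an arbitrary amount $\psi_k$ to the event rate. It may also multiply the survival probability by an arbitrary factor, as it would under additive hazards. These direct effects may depend on treatment and history, but not on $U$ or the period. We call the instrument \emph{valid} if $\phi_k\equiv1$ and $\psi_k\equiv0$. No model is imposed on $m_{kl}$ or $\nu_{kl}$.

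These assumptions are not nested with those of \citet{kundu2026}. They restrict compliance and direct effects more strongly. In return, treatment effects may vary with the period and the instrument.

To state the relevance condition, fix a path through $a_k$ and let $\bs e_l=(e_{1l},\dots,e_{kl})$. For $\bs s\in\{0,1,\dots\}^k$, a \emph{form of order $\bs s$} is an expression
\[
F=\sum_{\bs i\le\bs s}C_{\bs i}(\bs e_0)\,\bs e_1^{\bs i},
\]
where the inequality is componentwise, $\bs e_1^{\bs i}=\prod_j e_{j1}^{i_j}$, and the $C_{\bs i}$ are real polynomials. Its \emph{top coefficient} is $\tp F=C_{\bs s}(\bs e_0)$, which may be zero.

\begin{assumption}[Dynamic Trend Relevance]\label{a:rel}
Along almost every admissible path, if a form vanishes almost surely, then so does its top coefficient.
\end{assumption}
\noindent
This is a condition on the observed distribution alone. Without period-0 terms, it says that no monomial in the propensity scores is a linear combination of its proper divisors. The case $k=s=1$ is the usual requirement that the propensity score depend on the instrument.

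\subsection{Identification by Extrapolation}

Call a function $f(z)$ \emph{extrapolable} if $f=F/G$ almost surely, where $F$ and $G$ are forms of the same order and both $G$ and $\tp G$ are almost surely nonzero. Define
\[
\Lim f=\frac{\tp F}{\tp G}.
\]
Under Assumption \ref{a:rel} this does not depend on the representation. It is the value reached by sending all period-1 propensity scores to infinity while holding the period-0 scores fixed.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:ign}--\ref{a:rel}, along almost every admissible path, the functions $q_{k1}/q_{k0}$ and $r_{k1}-r_{k0}$ are extrapolable and
\begin{equation}\label{eq:main}
q_k^*=q_{k0}\,\Lim\frac{q_{k1}}{q_{k0}},\qquad r_k^*=r_{k0}+\Lim\,(r_{k1}-r_{k0}).
\end{equation}
Hence $V(d)$ and $S_1(d),\dots,S_K(d)$ are identified for every policy $d$, and so is the solution set of \eqref{eq:problem}. If the instrument is known to be valid, period 0 is not needed: using only forms with constant coefficients, $q_k^*=\Lim q_{k1}$ and $r_k^*=\Lim r_{k1}$.
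\end{theorem}

The proof is in Supplementary Section \ref{s:main}. Given $U$, the density of a path contains the factor $\prod_{j\le k}(\alpha_j+\delta_j)$. When this product is expanded, the term $\delta_1\cdots\delta_k$ is free of $U$, so its coefficient describes a trial in which all $k$ treatments were assigned without regard to $U$. The difficulty is that the shifts are unknown. After the first visit they cannot be read off from the propensity scores, because conditioning on the history makes $Z$ and $U$ dependent. We show that the resulting discrepancy stays finite at infinity, so the observed scores can replace the shifts in the limit.

The next result, proved in Supplementary Section \ref{s:rel}, shows when Assumption \ref{a:rel} holds.

\begin{proposition}\label{prop:rel}
Under Assumptions \ref{a:ign}--\ref{a:dir}, the condition in Assumption \ref{a:rel} holds along a path if and only if it holds with each propensity score replaced by the corresponding shift. In particular, it holds in each of the following cases.
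\begin{enumerate}
\item[(i)] The $2k$ shifts satisfy no nontrivial polynomial identity. If $Z$ has support $[0,1]$, this is true for a residual set of continuous shifts.
\item[(ii)] $Z=(Z_0,Z_1)$, the period-0 shifts depend only on $Z_0$, the period-1 shifts are nonconstant polynomials in the scalar $Z_1$, and $Z_1$ has infinite support given $(W,Z_0)$.
\end{enumerate}
\end{proposition}

Thus a generic continuous scalar instrument identifies all policies, for any number of visits. In case (ii), $Z_0$ and $Z_1$ may be a provider's preferences in the two periods.

\subsection{Sharp Identification with Finitely Many Instrument Values}

Under more structure on the shifts, we can say exactly how rich the instrument must be.

\begin{assumption}[Index Compliance]\label{a:index}
$\delta_{k0}\equiv0$ and $\delta_{k1}(a\mid h,z)=b_k(a\mid h)J_k(w,z)$, where the indices $J_k$ are known and bounded and the slopes $b_k$ are unknown and nonzero.
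\end{assumption}
\noindent
The first part says that, given $W$, the instrument moves treatment only in period 1. Here $W$ may include the provider's period-0 preference, much as in the stable comparison groups of \citet{dechaisemartin2018}.

Taking $Z=(Z_1,\dots,Z_K)$ and $J_k=Z_k$ gives a separate instrument for each visit. Our main case is a \emph{single index}, $J_1=\dots=J_K=J$. It arises if, at each visit and with a probability depending on the history, the provider follows habit and prescribes the first of two drugs with probability $J$, and otherwise follows clinical judgment based on $U$. A single index need not be known in advance. The first-visit propensity score is a nonconstant affine function of it and can be used instead.

Write $[k]=\{1,\dots,k\}$ and $J_S=\prod_{j\in S}J_j$, with $J_\emptyset=1$. Consider the condition that, for almost every $w$,
\begin{equation}\label{eq:R}
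J_{[K]}\ \text{is not almost surely a linear combination of}\ \{J_S:S\subsetneq[K]\}.
\end{equation}
Under \eqref{eq:R}, for each $k\le K$ there is a unique $\omega_k(w,\cdot)$ in the span of $\{J_S:S\subseteq[k]\}$ such that
\[
\E(\omega_kJ_S\mid W=w,L=1)=\I\{S=[k]\},\qquad S\subseteq[k].
\]
For a single index, $\omega_k$ is a multiple of the orthogonal polynomial of degree $k$ in $J$. Along a fixed path, define
\[
p_k(z)=\prod_{j\le k}e_{j1}(z)\prod_{j<k}\frac{q_{j1}(z)}{q_{j0}(z)},\qquad
T_kf=\frac{\E\{\omega_k(w,Z)p_k(Z)f(Z)\mid W=w,L=1\}}{\E\{\omega_k(w,Z)p_k(Z)\mid W=w,L=1\}} .
\]

\begin{theorem}\label{thm:index}
\begin{enumerate}
\item[(i)] Under Assumptions \ref{a:ign}--\ref{a:dir} and \ref{a:index} and condition \eqref{eq:R}, formula \eqref{eq:main} holds with $T_k$ in place of $\Lim$. Hence the values of all policies are identified.
\item[(ii)] Let treatment be binary, and fix any law of $Z$ and any bounded indices $J_k(z)$ that violate \eqref{eq:R}. There are two models satisfying Assumptions \ref{a:ign}--\ref{a:dir} and \ref{a:index} with the same observed distribution, such that always treating is the unique solution of \eqref{eq:problem} in one and the worst policy in the other. In each model the instrument is valid and the potential outcomes have the same law in both periods.
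\item[(iii)] Condition \eqref{eq:R} requires $Z$ to take at least $K+1$ values given $W$. For a single index, it holds if and only if $J$ takes at least $K+1$ values given $W$.
\end{enumerate}
\end{theorem}

The proof is in Supplementary Section \ref{s:index}. For one visit and a valid instrument, part (i) is a Wald ratio as in \citet{wang2018} and \citet{chen2025}. For two visits, suppose that there are no covariates, deaths or censoring, and that the instrument is valid with $J=Z\in\{-1,0,1\}$. The counterfactual mean of $N_2$ under $(a_1,a_2)$ is then
\[
\frac{\Delta^2\,\E[N_2\,\I\{A_1=a_1,A_2=a_2\}\mid Z=\cdot\,]}{\Delta^2P(A_1=a_1,A_2=a_2\mid Z=\cdot\,)},\qquad \Delta^2f=f(1)-2f(0)+f(-1).
\]
Each additional decision adds one order of differencing. The number of values required is linear in $K$, although the number of treatment sequences is exponential. By parts (ii) and (iii), the binary instrument of the usual iDID design does not suffice under our assumptions when $K\ge2$, even if treatment effects are stable across periods.

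\begin{remark}\label{rem:test}
The single-index model can be tested. It implies that the period-0 propensity scores do not depend on $z$, and that $p_k$ is a polynomial of degree $k$ in $J$. The second implication restricts the data whenever $J$ has more than $k+1$ values.
\end{remark}

\subsection{Multiply Robust Identification}\label{sec:mr}

We now seek a representation suited to flexible estimation with continuous covariates. In this subsection Assumptions \ref{a:ign}--\ref{a:dir} and \ref{a:index} and condition \eqref{eq:R} hold, the instrument is valid, there is no censoring, and only period 1 is used. We also take $\omega_k$, $b_k$ and $1/b_k$ to be bounded. Fix a policy $d$, and define recursively $v_{K+1}=0$,
\[
Q_k(h_k,a_k)=r_k^*+\int q_k^*\,v_{k+1}(h_{k+1})\,dx_k,\qquad v_k(h)=\sum_ad_k(a\mid h)Q_k(h,a).
\]
For patients alive at visit $k$, let
\[
\varepsilon_k=N_k+Y_kv_{k+1}(H_{k+1})-Q_k(H_k,A_k),\qquad B_k=\prod_{j\le k}\frac{d_j(A_j\mid H_j)}{b_j(A_j\mid H_j)},
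\]
and set both to zero otherwise. With $\mu_k=\E(B_k\varepsilon_k\mid W,Z)$, put
\[
\Gamma=v_1(W)+\sum_{k=1}^K\omega_k(W,Z)\{B_k\varepsilon_k-\mu_k(W,Z)\}.
\]
Let $\widehat\omega_k,\widehat b_k,\widehat Q_k,\widehat\mu_k$ be fixed bounded working functions. We require that $1/\widehat b_k$ be bounded and that $\widehat\mu_k(w,\cdot)$ lie in the span of $\{J_S:S\subsetneq[k]\}$, as $\mu_k(w,\cdot)$ does. Hats on other quantities indicate that the working functions have been substituted.

\begin{theorem}\label{thm:mr}
Under the conditions of this subsection, the following hold.
\begin{enumerate}
\item[(i)] With $\omega_0=1$, the functions $Q_k$ and $b_k$ are determined by
\[
\E(\omega_k\varepsilon_k\mid H_k,A_k)=0,\qquad b_k(a\mid h)=\frac{\E(\omega_k\I\{A_k=a\}\mid H_k=h)}{\E(\omega_{k-1}\mid H_k=h)}.
\]
\item[(ii)] The bias of the working score is
\[
\E\widehat\Gamma-V(d)=\sum_{k=1}^K\E\big[\omega_k(\widehat B_k-B_k)(\widehat\varepsilon_k-\varepsilon_k)+(\widehat\omega_k-\omega_k)(\widehat B_k\widehat\varepsilon_k-\widehat\mu_k)\big].
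\]
It therefore vanishes if any one of the following holds for all $k$:

$\mathcal M_1$: $\widehat\omega_k$ and $\widehat b_k$ are correct;

$\mathcal M_2$: $\widehat\omega_k$ and $\widehat Q_k$ are correct;

$\mathcal M_3$: $\widehat Q_k$ is correct and $\widehat\mu_k=\E(\widehat B_k\widehat\varepsilon_k\mid W,Z)$.
\end{enumerate}
The same statements hold for $S_j(d)$ after replacing $N_k$ by $Y_k\I\{k=j\}$.
\end{theorem}

The proof is in Supplementary Section \ref{s:mr}. Part (i) is Q-learning with the signed weight $\omega_k$ at visit $k$. The three models parallel the triple robustness of \citet{wang2018} for a single decision.

\section{Estimation and Asymptotics}

\subsection{Estimation}

In the setting of Section \ref{sec:mr} we use cross-fitting \citep{chernozhukov2018}. Split the sample into a fixed number of folds of equal size, evaluate $\widehat\Gamma$ on each fold with working functions fitted on the others, and let $\widehat V(d)$ be the average over all patients.

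With direct effects or censoring, we can use Theorem \ref{thm:index}(i) directly when $W$, $Z$ and the $X_k$ take finitely many values. The plug-in estimator replaces all cell probabilities and cell means by their empirical versions, and assigns zero weight to paths not observed in period 1.

\subsection{Asymptotic Properties}

\begin{theorem}\label{thm:clt}
\begin{enumerate}
\item[(i)] In the setting of Section \ref{sec:mr}, suppose that the fitted functions satisfy the stated requirements with bounds not depending on $n$. Suppose also that the $L_2(P)$ errors of $\widehat\omega_k$, $\widehat\mu_k$, $\widehat b_k(a\mid\cdot)$ and $\widehat Q_k(\cdot,a)$ are $o_p(n^{-1/4})$ for all $k$ and $a$. Then
\[
\sqrt n\{\widehat V(d)-V(d)\}\xrightarrow{d}\mathcal N(0,\operatorname{Var}\Gamma).
\]
\item[(ii)] Under the conditions of Theorem \ref{thm:index}(i), with finitely valued $W$, $Z$ and $X_k$, the plug-in estimators of $V(d)$ and $S_k(d)$ have error $O_p(n^{-1/2})$ uniformly over all policies $d$.
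\end{enumerate}
\end{theorem}
\noindent
The proof is in Supplementary Section \ref{s:clt}.

\subsection{The Minimax Cost of a Baseline Instrument}

To compare baseline and time-varying instruments, we use a benchmark that applies to both. Let treatment be binary, and fix $0<b<1/2$, a law of $Z$, and indices $\bs J=(J_1,\dots,J_K)\in[-1,1]^K$. Put $\lambda=\prod_k(1/2+bJ_k)$. Let $\mathcal P$ be the class of one-period models satisfying Assumptions \ref{a:ign}--\ref{a:dir} with a valid instrument and no baseline covariates, deaths or censoring, in which:
\begin{itemize}
\item the shift of treatment 1 at visit $k$ is $bJ_k$;
\item the probability of being treated at every visit, given $Z$, is $\lambda$;
\item $N_K$ is binary and the earlier counts are zero.
\end{itemize}
Confounding is otherwise unrestricted. Let $V_1$ be the value of always treating. Call a multilinear polynomial $\pi(\bs J)$ \emph{monic} if the coefficient of $J_{[K]}$ is one, and define
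\[
\kappa^2=\min_{\pi\text{ monic}}\E\frac{\pi(\bs J)^2}{\lambda},\qquad \sigma^2=\frac1{4b^{2K}\kappa^2}.
\]
Condition \eqref{eq:R} is equivalent to $\kappa>0$.

\begin{theorem}\label{thm:minimax}
\begin{enumerate}
\item[(i)] If $\kappa>0$, then
\[
\lim_{n\to\infty}n\inf_{\widehat V}\sup_{\mathcal P}\E(\widehat V-V_1)^2=\sigma^2 .
\]
Moreover, with $\Phi$ the standard normal distribution function, every sequence of learned policies $\widehat d$ satisfies
\[
\liminf_{n\to\infty}\sqrt n\,\sup_{\mathcal P}\E\{V(\widehat d)-\min_dV(d)\}\ge\Phi(-1)\,\sigma .
\]
\item[(ii)] The minimum of $\sigma^2$ over all laws of $\bs J$ on $[-1,1]^K$ is
\[
\sigma^2_{\mathrm{varying}}=\frac14\left(\frac{1+\sqrt{1-4b^2}}{4b^2}\right)^K .
\]
The minimum over laws with $J_1=\dots=J_K$ is attained by an index with $K+1$ values and equals
\[
\sigma^2_{\mathrm{baseline}}=4^{K-1}\sigma^2_{\mathrm{varying}} .
\]
\end{enumerate}
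\end{theorem}

The proof is in Supplementary Section \ref{s:minimax}. The variance grows exponentially in $K$ even with a new instrument at every visit. Reusing one instrument doubles the best attainable standard error for each decision after the first, whatever the strength $b$. Two decisions require four times the sample size, and three require sixteen times.

\section{Discussion}

Under additive compliance, a sequence of decisions does not require a sequence of instruments. Variation in one instrument across patients can replace variation over time. This makes the survival-constrained problem \eqref{eq:problem} identifiable from instruments such as provider preference, even when they affect outcomes directly. It also suggests a change in practice. Preference instruments are often dichotomized, and by Theorem \ref{thm:index} this can destroy the identification of sequential effects.

Several limitations remain. The results depend on the additive scale in Assumption \ref{a:add} and do not cover, for example, a logistic treatment model. The checks in Remark \ref{rem:test} are therefore important. We proved necessity only in the index model, and with unrestricted shifts we proved identification but no rate of estimation. The multiply robust estimator requires a valid instrument and no censoring, and extending it to the full two-period model with continuous covariates is a natural next step. Finally, Theorem \ref{thm:minimax} shows that the method is suited to a small number of decisions. Long horizons will need further structure.

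\newpage
\section*{Supplementary Materials}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}\renewcommand{\theHsection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}\renewcommand{\theHequation}{S\arabic{equation}}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\textbf{Step 1: polynomial structure.} Fix an admissible path and a period $l$. Write $\alpha_j(u)$, $\delta_j(z)$, $m_j(u)$, $\nu_j(u)$, $\phi_j(z)$ and $\psi_j(z)$ for the model functions evaluated along the path, suppressing $l$ when it is clear. Let $M_j=m_1\cdots m_j$, with $M_0=1$, and let $\E_U$ denote expectation over $U$ given $(W=w,L=l)$. The functions $\alpha_j$, $\delta_j$ and $\nu_j$ are bounded, because treatment probabilities and counts are bounded. For almost every path, $\E_UM_j<\infty$. For integrable $\xi(u)$ define
\[
\langle\xi\rangle_j=\E_U\Big[\xi(U)\prod_{i\le j}\{\alpha_i(U)+\delta_i(z)\}\Big].
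\]
This is a multilinear polynomial in $\delta_1,\dots,\delta_j$ whose coefficients do not depend on $z$. The coefficient of $\delta_1\cdots\delta_j$ is $\E_U\xi$.

Given $(U,Z,W,L)$, the density of reaching visit $j$ uncensored with history $h_j$ is
\[
c(z)\,M_{j-1}(U)\prod_{i<j}\{\alpha_i(U)+\delta_i(z)\},
\]
where $c(z)>0$ collects the factors $\phi_i$ and the censoring probabilities. Since $Z$ is independent of $U$ given $(W,L)$, Bayes' rule gives
\begin{align}
e_{jl}&=\frac{\langle M_{j-1}\rangle_j}{\langle M_{j-1}\rangle_{j-1}}=\delta_j+\frac{\langle\alpha_jM_{j-1}\rangle_{j-1}}{\langle M_{j-1}\rangle_{j-1}},\label{eq:e}\\
q_{jl}&=\phi_j\rho_{jl},\qquad\rho_{jl}=\frac{\langle M_j\rangle_j}{\langle M_{j-1}\rangle_j},\label{eq:q}\\
r_{jl}&=\psi_j+\chi_{jl},\qquad\chi_{jl}=\frac{\langle\nu_jM_{j-1}\rangle_j}{\langle M_{j-1}\rangle_j}.\label{eq:r}
\end{align}
Treatment probabilities are positive, so $\langle M_{j-1}\rangle_{j-1}$ and $\langle M_{j-1}\rangle_j$ are positive for all $z$ exactly when $\E_UM_{j-1}>0$. This holds in period 1 by admissibility and in period 0 by overlap. Likewise $\rho_{j0}>0$ if the path through $x_j$ is admissible.

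By Assumption \ref{a:ign}, an intervention deletes the treatment and censoring factors from the density given $U$, and a policy $d$ replaces the treatment factors by $d_j(a_j\mid h_j)$. This gives \eqref{eq:g} and, with $l=1$,
\begin{equation}\label{eq:star}
q_j^*=\phi_j\frac{\E_UM_j}{\E_UM_{j-1}},\qquad r_j^*=\psi_j+\frac{\E_U(\nu_jM_{j-1})}{\E_UM_{j-1}} .
\end{equation}

\medskip\noindent
\textbf{Step 2: rules for $\Lim$.} The product of forms of orders $\bs s$ and $\bs s'$ is a form of order $\bs s+\bs s'$, and its top coefficient is the product of theirs. If $F/G=F'/G'$ almost surely, then $FG'-F'G$ is a form that vanishes almost surely. By Assumption \ref{a:rel}, $\tp F\tp G'=\tp F'\tp G$. So $\Lim$ is well defined. The usual operations on fractions now give three rules.
\begin{enumerate}
\item[(a)] Sums and products of extrapolable functions are extrapolable, and $\Lim$ respects both operations. The same is true of a quotient if the denominator and its limit are almost surely nonzero.
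\item[(b)] Let $\mathcal R$ be the set of ratios of polynomials in $\bs e_0$ with almost surely nonzero denominator. Every $f\in\mathcal R$ is extrapolable, with forms of order zero, and $\Lim f=f$.
\item[(c)] $\Lim(1/e_{j1})=0$. Indeed $e_{j1}>0$, and $1$ and $e_{j1}$ are forms whose order is the $j$th unit vector, with top coefficients $0$ and $1$.
\end{enumerate}

\noindent
\textbf{Step 3: period 0.} The set $\mathcal R$ is closed under sums, products and division by almost surely nonzero members. By \eqref{eq:e} and induction on $j$, each period-0 shift $\delta_{j0}$ belongs to $\mathcal R$. By \eqref{eq:q} and \eqref{eq:r}, so do $\rho_{k0}$ and $\chi_{k0}$.

\medskip\noindent
\textbf{Step 4: period 1.} We show by induction on $j\le k$ that
\begin{equation}\label{eq:ind}
\Lim\frac{\delta_{j1}}{e_{j1}}=1,\qquad \Lim\frac{\langle\xi\rangle_j}{e_{11}\cdots e_{j1}}=\E_U\xi\quad\text{for every integrable }\xi,
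\end{equation}
where extrapolability is part of the claim. The second statement is trivial for $j=0$. Suppose \eqref{eq:ind} holds below $j$. Divide the numerator and denominator of
\[
R_j=\langle\alpha_jM_{j-1}\rangle_{j-1}/\langle M_{j-1}\rangle_{j-1}
\]
by $e_{11}\cdots e_{j-1,1}$. The new denominator is positive and has limit $\E_UM_{j-1}>0$, so $R_j$ is extrapolable by (a). By \eqref{eq:e}, $\delta_{j1}/e_{j1}=1-R_j/e_{j1}$, which has limit $1$ by (a) and (c). Next, write $\langle\xi\rangle_j=\sum_{S\subseteq[j]}c_S\prod_{i\in S}\delta_{i1}$. Then
\[
\frac{\langle\xi\rangle_j}{e_{11}\cdots e_{j1}}=\sum_{S\subseteq[j]}c_S\prod_{i\in S}\frac{\delta_{i1}}{e_{i1}}\prod_{i\in[j]\setminus S}\frac1{e_{i1}} .
\]
Every term with $S\ne[j]$ has limit zero, and the remaining term has limit $c_{[j]}=\E_U\xi$. This proves \eqref{eq:ind}. Applying it to the numerators and denominators in \eqref{eq:q} and \eqref{eq:r} gives
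\[
\Lim\rho_{k1}=\frac{\E_UM_k}{\E_UM_{k-1}},\qquad \Lim\chi_{k1}=\frac{\E_U(\nu_kM_{k-1})}{\E_UM_{k-1}} .
\]

\noindent
\textbf{Step 5: conclusion.} The direct effects cancel in $q_{k1}/q_{k0}=\rho_{k1}/\rho_{k0}$ and in $r_{k1}-r_{k0}=\chi_{k1}-\chi_{k0}$. By Steps 2--4 and \eqref{eq:star},
\[
q_{k0}\Lim\frac{q_{k1}}{q_{k0}}=\phi_k\Lim\rho_{k1}=q_k^*,\qquad r_{k0}+\Lim(r_{k1}-r_{k0})=\psi_k+\Lim\chi_{k1}=r_k^* .
\]
If two models have the same observed distribution, Fubini's theorem shows that along almost every admissible path their functions $e_{jl},q_{jl},r_{jl}$ agree almost surely in $z$. The operator $\Lim$ depends only on these functions up to null sets. The two models therefore have the same $q_k^*$ and $r_k^*$, and by \eqref{eq:g} the same policy values. For a valid instrument, $q_{k1}=\rho_{k1}$ and $r_{k1}=\chi_{k1}$, and Step 4 uses only forms with constant coefficients. \qed

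\section{Proof of Proposition \ref{prop:rel}}\label{s:rel}

Write $\bs\delta_l=(\delta_{1l},\dots,\delta_{kl})$. Suppose first that the condition holds for the propensity scores and that $\sum_{\bs i\le\bs s}C_{\bs i}(\bs\delta_0)\bs\delta_1^{\bs i}=0$ almost surely. Divide by $\bs e_1^{\bs s}$ and apply $\Lim$. By Steps 3 and 4 above, only the term $\bs i=\bs s$ survives, so $C_{\bs s}(\bs\delta_0)=0$.

Conversely, suppose the condition holds for the shifts. Adding a constant to a shift and subtracting it from the corresponding $\alpha_j$ changes neither the model nor the condition, so we may take the period-1 shifts to be positive. Define $\Lim'$ as before, using forms in $(\bs\delta_0,\bs\delta_1)$. Step 2 applies to $\Lim'$. By \eqref{eq:e}, each $e_{j0}$ is a ratio of polynomials in $\bs\delta_0$ with positive denominator, and so is its own limit. Also $e_{j1}-\delta_{j1}$ is a ratio of multilinear forms whose denominator is positive with positive top coefficient. Hence $\Lim'(e_{j1}/\delta_{j1})=1$. If a form of order $\bs s$ in the propensity scores vanishes, dividing by $\bs\delta_1^{\bs s}$ and applying $\Lim'$ shows that its top coefficient vanishes.

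In case (i), a vanishing form in the shifts is the zero polynomial, so its top coefficient vanishes. For the residual claim, note that an almost sure identity among continuous shifts holds on all of $[0,1]$. For each $D$, consider the curves in $C([0,1],\mathbb R^{2k})$ annihilated by some polynomial of degree at most $D$ with coefficient norm one. This set is closed, by compactness of the set of such polynomials. It has empty interior, because an arbitrarily small perturbation makes a curve pass through finitely many points that lie on no hypersurface of degree at most $D$. The union over $D$ is therefore meager.

In case (ii), fix $Z_0$. A vanishing form in the shifts is a polynomial in $Z_1$ with infinitely many zeros, and so is identically zero. The monomial $\bs\delta_1^{\bs s}$ has strictly larger degree in $Z_1$ than any of its proper divisors. Its coefficient must therefore vanish. \qed

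\section{Proof of Theorem \ref{thm:index}}\label{s:index}

\textbf{Proof of (i).} If $J_{[k]}$ were a combination of its proper subproducts, multiplying by $J_{k+1}\cdots J_K$ would contradict \eqref{eq:R}. So the residual from projecting $J_{[k]}$ on these subproducts, given $(W=w,L=1)$, is nonzero. This residual divided by its mean square is $\omega_k$.

The period-0 shifts vanish, so $\rho_{j0}$ and $\chi_{j0}$ do not depend on $z$. By \eqref{eq:e} and \eqref{eq:q}, the product defining $p_k$ telescopes. With brackets taken in period 1 and $C=\prod_{j<k}\rho_{j0}^{-1}$,
\[
p_k=C\langle M_{k-1}\rangle_k,\qquad p_k\frac{q_{k1}}{q_{k0}}=\frac{C\langle M_k\rangle_k}{\rho_{k0}},\qquad p_k(r_{k1}-r_{k0})=C\langle(\nu_k-\chi_{k0})M_{k-1}\rangle_k .
\]
Each bracket is multilinear in $J_1,\dots,J_k$. By the definition of $\omega_k$,
\begin{equation}\label{eq:top}
\E\{\omega_k\langle\xi\rangle_k\mid W=w,L=1\}=b_1\cdots b_k\,\E_U\xi .
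\end{equation}
The denominator of $T_k$ is therefore nonzero, and
\[
T_k\frac{q_{k1}}{q_{k0}}=\frac{\E_UM_k}{\rho_{k0}\,\E_UM_{k-1}},\qquad T_k(r_{k1}-r_{k0})=\frac{\E_U(\nu_kM_{k-1})}{\E_UM_{k-1}}-\chi_{k0}.
\]
The claim follows from \eqref{eq:star}, since $q_{k0}=\phi_k\rho_{k0}$ and $r_{k0}=\psi_k+\chi_{k0}$.

\medskip
Part (ii) and Theorem \ref{thm:minimax} use the following construction. Let $\bar A=(A_1,\dots,A_K)$, and let $\bar1$ be the sequence of ones.

\begin{lemma}\label{lem}
Let $|J_k|\le1$, $0<b<1/2$, and let $\pi$ be a monic multilinear polynomial. For all sufficiently small $|t|$, there is a model $P_t\in\mathcal P$ with no covariates and with the following properties.
\begin{enumerate}
\item[(a)] Given $Z$, the $A_k$ are independent Bernoulli variables with means $1/2+bJ_k$.
\item[(b)] Given $(Z,\bar A)$, the mean of $N_K$ is $1/2+t\,\I\{\bar A=\bar1\}\,b^K\pi(\bs J)/\lambda$.
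\item[(c)] $V(d)=1/2+t\,p(d)$, where $p(d)$ is the probability that $d$ treats at every visit.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_k=1/2+bJ_k$ and $\eta=(1/2-b)/2$. Write $b^K\pi(\bs J)=\sum_{S\subseteq[K]}c_S\prod_{k\in S}y_k$, so that $c_{[K]}=1$. Let $U=(U_1,\dots,U_K)$ consist of independent uniform signs, independent of $Z$. Given $(U,Z)$, let the $A_k$ be independent Bernoulli variables with means $y_k+\eta U_k\in(0,1)$. This gives (a) and Assumption \ref{a:add}. Define
\[
\zeta(U)=\sum_{S\subseteq[K]}c_S\prod_{k\notin S}\frac{U_k}{\eta}.
\]
Given $(U,Z,\bar A)$, let $N_K$ be Bernoulli with mean $1/2+t\zeta(U)\I\{\bar A=\bar1\}$. This is a probability for small $|t|$ because $\zeta$ is bounded. Since $\E\zeta=c_{[K]}=1$, (c) holds. Finally, $\E_U(y_k+\eta U_k)=y_k$ and $\E_U\{(U_k/\eta)(y_k+\eta U_k)\}=1$. By independence of the signs,
\[
\E_U\Big[\zeta(U)\prod_k(y_k+\eta U_k)\Big]=\sum_Sc_S\prod_{k\in S}y_k=b^K\pi(\bs J).
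\]
Dividing by $P(\bar A=\bar1\mid Z)=\lambda$ gives (b).
\end{proof}

\noindent
\textbf{Proof of (ii).} Rescale so that $|J_k|\le1$. Since \eqref{eq:R} fails, there is a monic $\pi$ with $\pi(\bs J)=0$ almost surely. Fix $z_0$ with $\pi(\bs J(z_0))=0$. Let $L$ be a fair coin independent of $(Z,U)$. In period 1 use $P_t$. In period 0 use the same outcome mechanism, but assign treatment as $P_t$ would if $Z$ were $z_0$. The period-0 shifts are then zero, and all the stated assumptions hold. By (a) and (b), the observed distribution does not depend on $t$. There are no deaths, so every policy satisfies the constraint in \eqref{eq:problem}. By (c), always treating is the unique solution for $t<0$ and the worst policy for $t>0$.

\medskip\noindent
\textbf{Proof of (iii).} As shown in part (i), under \eqref{eq:R} no $J_{[k]}$ is a combination of $1,J_{[1]},\dots,J_{[k-1]}$. The $K+1$ functions $1,J_{[1]},\dots,J_{[K]}$ are thus linearly independent, and $Z$ takes at least $K+1$ values. For a single index, \eqref{eq:R} fails exactly when some monic polynomial of degree $K$ vanishes on the support of $J$. This happens exactly when the support has at most $K$ points. \qed

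\section{Proof of Theorem \ref{thm:mr}}\label{s:mr}

Let $f=f_0(H_k,A_k)+f_1(H_k,A_k)N_k+Y_kf_2(H_{k+1})$, with $f_0,f_1,f_2$ bounded and $f=0$ for patients who die before visit $k$. Its counterfactual conditional mean is $f^*=f_0+f_1r_k^*+\int f_2q_k^*\,dx_k$. Write $g(\cdot\mid w)$ for the observed density of a path given $W=w$. Since the instrument is valid, Step 1 of Section \ref{s:main} and \eqref{eq:top} give
\begin{align}
g(h_k,a_k\mid w)\,\E(\omega_kf\mid h_k,a_k)&=b_1\cdots b_k\,(\E_UM_{k-1})\,f^*(h_k,a_k),\label{eq:w1}\\
g(h_k\mid w)\,\E(\omega_{k-1}\mid h_k)&=b_1\cdots b_{k-1}\,\E_UM_{k-1}.\label{eq:w2}
\end{align}

\noindent
\textbf{Proof of (i).} Taking $f=\varepsilon_k$, for which $f^*=0$, gives the moment condition. Taking $f=1$ shows that $\E(\omega_k\mid h_k,a_k)\ne0$, so the moment condition determines $Q_k$ from $v_{k+1}$. Dividing \eqref{eq:w1} with $f=1$ by \eqref{eq:w2} gives the formula for $b_k$.

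\medskip\noindent
\textbf{Proof of (ii).} Let $\E^d$ denote expectation under the policy $d$. Multiplying \eqref{eq:w1} by $B_k$ and integrating over paths gives
\begin{equation}\label{eq:w3}
\E(\omega_kB_kf\mid W)=\E^d(f\mid W).
\end{equation}
In particular $\E(\omega_k\mu_k\mid W)=0$. Since $\mu_k$ is multilinear in $J_1,\dots,J_k$, it lies in the span of the proper subproducts, as stated in Section \ref{sec:mr}. Also $\E(\omega_k\widehat\mu_k)=0$ by the requirement on $\widehat\mu_k$. Hence
\[
\E\widehat\Gamma=\E\widehat v_1(W)+\sum_k\E\big[\omega_kB_k\widehat\varepsilon_k+\omega_k(\widehat B_k-B_k)\widehat\varepsilon_k+(\widehat\omega_k-\omega_k)(\widehat B_k\widehat\varepsilon_k-\widehat\mu_k)\big].
\]
By \eqref{eq:w3}, $\E(\omega_kB_k\widehat\varepsilon_k)=\E^d\widehat\varepsilon_k$. Under $d$, the conditional mean of $\widehat Q_k(H_k,A_k)$ given $H_k$ is $\widehat v_k(H_k)$. The sum therefore telescopes:
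\[
\E\widehat v_1(W)+\sum_k\E^d\widehat\varepsilon_k=\sum_k\E^dN_k=V(d).
\]
Finally, $\E\{\omega_k(\widehat B_k-B_k)\varepsilon_k\}=0$ by part (i), because $\widehat B_k-B_k$ is a function of $(H_k,A_k)$. This proves the bias formula. Under $\mathcal M_1$ or $\mathcal M_2$, both of its terms vanish pointwise. Under $\mathcal M_3$, the first vanishes pointwise and the second has conditional mean zero given $(W,Z)$. The argument for $S_j(d)$ is identical, since $Y_k\I\{k=j\}$ has the form required of $f$. \qed

\section{Proof of Theorem \ref{thm:clt}}\label{s:clt}

\textbf{Proof of (i).} Condition on the training folds. Since $\E(B_k\varepsilon_k-\mu_k\mid W,Z)=0$, the second term in the bias formula equals
\[
\E\big[(\widehat\omega_k-\omega_k)\{(\widehat B_k\widehat\varepsilon_k-B_k\varepsilon_k)-(\widehat\mu_k-\mu_k)\}\big].
\]
By boundedness, the $L_2(P)$ errors of $\widehat B_k$, $\widehat\varepsilon_k$ and $\widehat B_k\widehat\varepsilon_k$ are $o_p(n^{-1/4})$. The Cauchy--Schwarz inequality shows that the bias is $o_p(n^{-1/2})$. Also $\|\widehat\Gamma-\Gamma\|_{L_2(P)}=o_p(1)$. By the conditional Chebyshev inequality, the centered average of $\widehat\Gamma-\Gamma$ over each fold is $o_p(n^{-1/2})$. Thus $\widehat V(d)=n^{-1}\sum_i\Gamma_i+o_p(n^{-1/2})$. Since $\E\Gamma=V(d)$, the central limit theorem completes the proof.

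\medskip\noindent
\textbf{Proof of (ii).} There are finitely many paths. Inadmissible paths are never observed in period 1, and with probability tending to one all cells of positive probability are occupied. The weights $\omega_k$ are smooth functions of the cell probabilities, because they solve a nonsingular linear system in a fixed basis of the span of the $J_S$. All denominators in Theorem \ref{thm:index}(i) are nonzero, as shown in its proof. By the delta method, each $q_k^*$ and $r_k^*$ is estimated with error $O_p(n^{-1/2})$. The values in \eqref{eq:g} are finite sums of products of these quantities and of cell probabilities, with coefficients $\prod_jd_j\in[0,1]$. The error bound is therefore uniform in $d$. \qed

\section{Proof of Theorem \ref{thm:minimax}}\label{s:minimax}

\textbf{Proof of (i).} Let $\pi^*$ attain $\kappa^2$, and put $\omega^*=\pi^*(\bs J)/(\kappa^2\lambda)$. The first-order conditions for the minimum give $\E(\omega^*J_S)=\I\{S=[K]\}$. By Step 1 of Section \ref{s:main}, in every model of $\mathcal P$ the function $\E[\I\{\bar A=\bar1\}(N_K-1/2)\mid Z]$ is multilinear in $\bs J$, and its coefficient of $J_{[K]}$ is $b^K(V_1-1/2)$. So
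\[
\widehat V=\frac12+\frac1{nb^K}\sum_{i=1}^n\omega^*(Z_i)\,\I\{\bar A_i=\bar1\}\Big(N_{K,i}-\frac12\Big)
\]
is unbiased for $V_1$. Its variance is at most $\E(\omega^{*2}\lambda)/(4nb^{2K})=\sigma^2/n$.

For the lower bound, apply Lemma \ref{lem} with $\pi=\pi^*$. Under $P_t$ we have $V_1=1/2+t$, and only the conditional law of $N_K$ depends on $t$. Put $\gamma=b^K\pi^*(\bs J)/\lambda$, which is bounded. The Fisher information of one observation is
\[
I(t)=\E\frac{\lambda\gamma^2}{1/4-t^2\gamma^2}\longrightarrow4b^{2K}\kappa^2=\sigma^{-2}\qquad\text{as }t\to0 .
\]
Take a smooth prior on $[-\epsilon,\epsilon]$ that vanishes at the endpoints and has finite Fisher information $I_\epsilon$. The van Trees inequality \citep{gill1995} bounds the Bayes mean squared error of any estimator of $t$ below by $\{n\sup_{|t|\le\epsilon}I(t)+I_\epsilon\}^{-1}$. Letting $n\to\infty$ and then $\epsilon\to0$ proves the first claim.

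For the regret we use a two-point version of the argument of \citet{hirano2009}. Let $t_n=\sigma/\sqrt n$. By Lemma \ref{lem}(c), the regret of $\widehat d$ is $t_np(\widehat d)$ under $P_{t_n}$ and $t_n\{1-p(\widehat d)\}$ under $P_{-t_n}$. The average of the two expected regrets is thus $t_n$ times the average error probability of a randomized test between these laws. A Taylor expansion of the Bernoulli likelihood shows that the log likelihood ratio of the two samples converges in law to $\mathcal N(2,4)$ under one and $\mathcal N(-2,4)$ under the other. By the Neyman--Pearson lemma, the smallest average error probability tends to $\Phi(-1)$.

\medskip\noindent
\textbf{Proof of (ii).} We must maximize $\kappa$ over the laws of $\bs J$ on a set $\mathcal J$, which is either the cube or its diagonal. Suppose we find a monic $\pi$, a constant $c>0$ and a finitely supported signed measure $\tau$ on $\mathcal J$ such that:
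\begin{enumerate}
\item[(a)] $|\pi|\le c\sqrt\lambda$ on $\mathcal J$;
\item[(b)] $\int J_S\,d\tau=\I\{S=[K]\}$ for all $S\subseteq[K]$;
\item[(c)] $\pi=c\operatorname{sign}(\tau)\sqrt\lambda$ on the support of $\tau$.
\end{enumerate}
Then the maximum of $\kappa$ is $c$. Indeed, (a) gives $\kappa\le c$ for every law. By (b) and (c), $1=\int\pi\,d\tau=c\int\sqrt\lambda\,d|\tau|$, so $c\sqrt\lambda\,d|\tau|$ is a probability law. Under this law, every monic $\pi'$ satisfies
\[
1=\int\pi'\,d\tau\le\frac1c\,\E\frac{|\pi'|}{\sqrt\lambda}\le\frac1c\Big(\E\frac{\pi'^2}{\lambda}\Big)^{1/2},
\]
so $\kappa\ge c$.

Choose $\beta_1>\beta_0>0$ with $\beta_1^2+\beta_0^2=1/2$ and $2\beta_1\beta_0=b$. Then $\beta_1^2=(1+\sqrt{1-4b^2})/4$.

\emph{The cube.} For $|x|\le1$ we have $(\beta_1x+\beta_0)^2\le1/2+bx$. At $x=\pm1$ equality holds and $\beta_1x+\beta_0$ has the sign of $x$. So (a)--(c) hold with $\pi=\prod_k(J_k+\beta_0/\beta_1)$, $c=\beta_1^{-K}$, and $\tau$ placing mass $2^{-K}\prod_kx_k$ at each $\bs x\in\{-1,1\}^K$. This gives $\sigma^2=\beta_1^{2K}/(4b^{2K})=\sigma^2_{\mathrm{varying}}$.

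\emph{The diagonal.} Here $\lambda=(1/2+bx)^K$, and monic multilinear polynomials reduce to monic polynomials of degree $K$ in $x$. Write $x=\cos\theta$ with $\theta\in[0,\pi]$, and define
\[
P(x)=\operatorname{Re}\,(\beta_1e^{i\theta}+\beta_0)^K=\sum_{j=0}^K\binom Kj\beta_1^j\beta_0^{K-j}\cos j\theta .
\]
This is a polynomial of degree $K$ in $x$ with leading coefficient $2^{K-1}\beta_1^K$. Since $|\beta_1e^{i\theta}+\beta_0|^2=1/2+bx$, we have $P(x)=\sqrt\lambda\cos\{K\vartheta(\theta)\}$, where $\vartheta(\theta)$ is the argument of $\beta_1e^{i\theta}+\beta_0$. Because $\beta_1>\beta_0$, this argument runs continuously from zero to a half turn as $\theta$ does. Hence there are points $1=x_0>x_1>\dots>x_K=-1$ at which $P(x_j)=(-1)^j\sqrt{\lambda(x_j)}$.

Let $\tau$ place mass $1/\prod_{i\ne j}(x_j-x_i)$ at $x_j$. Integration against $\tau$ is the $K$th divided difference, so (b) holds. The mass at $x_j$ has sign $(-1)^j$. Thus (a) and (c) hold for the monic polynomial $cP$, with $c=2^{1-K}\beta_1^{-K}$. This gives $\sigma^2=4^{K-1}\beta_1^{2K}/(4b^{2K})=4^{K-1}\sigma^2_{\mathrm{varying}}$, attained by a law supported on $x_0,\dots,x_K$. \qed

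\end{document}
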